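\documentclass{amsart}

\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks]{hyperref}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\OO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CT{{\mathcal T}}
\def\RR{{\mathfrak R}}
\def\HG{{\hat G}}
\def\HT{{\hat T}}
\def\LG{{{}^LG}}
\def\uZ{{\underline Z}}
\def\oZ{{\overline\ZZ}}
\def\oQ{{\overline\QQ}}
\def\gh{{\mathfrak h}}
\def\gt{{\mathfrak t}}
\def\gn{{\mathfrak n}}
\def\gp{{\mathfrak p}}
\def\gm{{\mathfrak m}}
\def\Fr{{\mathrm{Fr}}}
\def\scn{{\mathrm{sc}}}
\def\der{{\mathrm{der}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

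\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Invariant functions on moduli of Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a local field with residue field of order $q$, a power of $p$, and let its Weil group act through a finite quotient on a split reductive group $\HG$ over $\ZZ[\frac1p]$. Dat, Helm, Kurinczuk and Moss described the ring of $\HG$-invariant functions on their moduli space of Langlands parameters after inverting a finite set of primes, which depends on $q$. We describe this ring over $\oZ[\frac1p]$, with no further prime inverted and no hypothesis on the group, the action or the depth. It has an explicit basis, given by a formula of Hall--Littlewood type in which the characters of $q$-restricted weights of Levi subgroups appear as coefficients. We deduce that, away from the order of the Weyl group, the integrality of an invariant function can be tested on tori. For unramified groups, we show that the earlier description by quotients of tori is valid exactly at the banal primes.
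\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $F$ be a non-archimedean local field whose residue field $k_F$ has characteristic $p$ and order $q$, and let $P_F\subset I_F\subset W_F$ be its wild inertia, inertia and Weil groups. Choose an arithmetic Frobenius $\Fr$ and a topological generator $s$ of tame inertia. They generate a subgroup
$$\Gamma=\langle \Fr,s\mid \Fr\, s\,\Fr^{-1}=s^q\rangle$$
of $W_F/P_F$, with inverse image $W_F^0$ in $W_F$. Let $\HG$ be a split reductive group scheme over $\ZZ[\frac1p]$ on which $W_F$ acts through a finite quotient. We fix a decreasing sequence $(P_F^e)_e$ of open subgroups of $P_F$, normal in $W_F$, which act trivially on $\HG$ and have trivial intersection.

In \cite{DHKM}, Dat, Helm, Kurinczuk and Moss study the scheme of $1$-cocycles $\uZ^1(W_F^0/P_F^e,\HG)$ over $\ZZ[\frac1p]$ and its GIT quotient
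$$\uZ^1(W_F^0/P_F^e,\HG)\sslash\HG=\Spec\RR^e .$$
The ring $\RR^e$ is the Galois side of the conjectural local Langlands correspondence in families \cite{DHKM2}. It is flat and reduced, and \cite[Thm.~1.9]{DHKM} gives an isomorphism
\begin{equation}\label{eq:DHKM}
\coprod_{(\phi,\beta)}(T_\phi)_\beta\sslash(\Omega_\phi)^\beta\ \xrightarrow{\ \sim\ }\ \Spec\big(\RR^e\otimes\oZ[\tfrac1{pM}]\big)
\end{equation}
whose source is a disjoint union of quotients of tori by finite groups. Here $M$ is an explicit integer that depends on $q$. For $\GL_n$, its prime factors are those of $(q-1)\cdots(q^n-1)$. At a prime dividing $M$, the fiber is described only up to homeomorphism \cite[Thm.~1.7]{DHKM}.

All congruences between the components of \eqref{eq:DHKM} take place at primes dividing $M$. At such primes $\RR^e$ need not be normal, and the introductions of \cite{DHKM} and \cite{DHKM2} regard it as too complicated for an explicit description. The purpose of this paper is to give one. As \eqref{eq:DHKM} determines $\RR^e\otimes\oQ$, the problem is to say which of its elements are integral, and we solve it by writing down a basis.

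\subsection{The ring of functions of the GIT quotient}
We begin with the case that needs the least notation. Suppose that $W_F$ acts trivially on $\HG$ and that $\HG_\der$ is simply connected. A tame parameter is then a pair $(\Phi,\sigma)$ in $\HG\times\HG$ with $\Phi\sigma\Phi^{-1}=\sigma^q$. Fix a Borel pair, with torus $\HT$ and Weyl group $\Omega$. Call a complex parameter \emph{generic} if $\sigma\in\HT$, if $\Phi$ normalizes $\HT$, and if no eigenvalue of $\Phi$ on $(\Lie\HG/\Lie\HT)^\sigma$ is a root of unity. An invariant function is determined by its values at generic parameters.

For a dominant weight $\lambda$, let $M_\lambda$ be the Levi subgroup whose roots are those orthogonal to $\lambda$, let $\Omega_\lambda$ be its Weyl group, and let $\gn_\lambda$ be the sum of the remaining positive root spaces. Then $\lambda$ extends to a character of $M_\lambda$. A weight $\mu$ is \emph{$q$-restricted for $M_\lambda$} if $0\le\langle\mu,\alpha^\vee\rangle<q$ for all simple roots $\alpha$ of $M_\lambda$. We write $\chi_\mu$ for the corresponding Weyl character of $M_\lambda$.

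\begin{thm}\label{thm:intro-split}
There is a unique invariant function $\Theta_{\lambda,\mu}$ on $\uZ^1(\Gamma,\HG)$, defined over $\ZZ[\frac1p]$, whose value at a generic parameter is
$$\Theta_{\lambda,\mu}(\Phi,\sigma)=\sum_{\substack{w\in\Omega/\Omega_\lambda\\ \Phi^w\in M_\lambda}}\lambda(\Phi^w)\,\chi_\mu(\sigma^w)\,
\frac{\det\big(1-q(\Phi^w)^{-1}\mid\gn_\lambda^{\sigma^w}\big)}{\det\big(1-(\Phi^w)^{-1}\mid\gn_\lambda^{\sigma^w}\big)},$$
where $x^w=\dot w^{-1}x\dot w$. These functions form a $\ZZ[\frac1p]$-basis of the ring of invariant functions, when $\lambda$ runs over the dominant weights and $\mu$ runs over the $q$-restricted weights for $M_\lambda$ modulo $(q-1)X^*(M_\lambda)$.
\end{thm}

At $\sigma=1$, the function $\Theta_{\lambda,0}$ is the Hall--Littlewood polynomial $P_\lambda(\Phi;q)$. To illustrate the integrality, take $\HG=\GL_2$ and $\lambda=(2,0)$, and let $a,b$ be the eigenvalues of $\Phi$. The formula for $\Theta_{\lambda,0}$ gives $a^2+b^2+(1-q)ab$ if $\sigma$ is scalar, $0$ if the parameter is irreducible, and $a^2+b^2$ otherwise. These are the values of
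$$\tr(\Phi^2)+\det(\Phi)\big(1-\tr(\sigma\mid\Sym^{q-1})\big).$$

For general $\HG$ and $e$, the reduction to tame parameters of \cite{DHKM} expresses $\RR^e$ in terms of tame parameters for the groups $H=C_\HG(\phi)^\circ$, where $\phi$ is a cocycle on $P_F$. Here $H_\der$ need not be simply connected, and the action of $\Gamma$ may be ramified and may fail to preserve a pinning. In Section \ref{sec:tame} we define, in this generality, a set of \emph{admissible pairs} $(\xi,\mu)$ and functions $\Theta_{\xi,\mu}$, by a formula of the same shape. Our main result is the following (Theorems \ref{thm:tame} and \ref{thm:main}).

\begin{thm}\label{thm:intro-main}
For every split reductive group $H$ with a finite action of $\Gamma$ preserving a Borel pair, the $\Theta_{\xi,\mu}$ form a basis of the ring of invariant functions on $\uZ^1(\Gamma,H)$. For every $\HG$, every finite action of $W_F$ and every $e$, the ring $\RR^e\otimes\oZ[\frac1p]$ has a basis made of explicit orbit sums of these functions under subgroups of the finite groups $\pi_0(C_\HG(\phi))$.
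\end{thm}

The proof has three steps. In Section \ref{sec:inertial} we determine the invariant functions that are locally constant in characteristic zero. In Section \ref{sec:induction} we show that $\Theta_{\xi,\mu}$ is integral, by realizing it as the trace of an endomorphism of a perfect complex. In Section \ref{sec:main} we observe that the leading coefficient of an integral function is, up to a unit, an integral and locally constant function for a Levi subgroup. It can therefore be removed by subtracting a combination of the $\Theta_{\xi,\mu}$. This is a finite procedure, which expands any given function, in particular a product of basis elements. We do not obtain a closed presentation of $\RR^e$ by generators and relations.

\subsection{Restriction to tori and banal primes}
For each of the groups $H$ above, the parameters that take $s$ into the maximal torus and $\Fr$ into its normalizer form finitely many closed subschemes $Z_w$, each of which is a torsor under a diagonalizable group. Away from a set of primes that does not depend on $F$, they account for all congruences (Theorem \ref{thm:tori}).

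\begin{thm}\label{thm:intro-tori}
Let $\ell\ne p$ be a prime that does not divide the order of the Weyl group of $\HG$. An element of $\RR^e\otimes\oQ_\ell$ lies in $\RR^e\otimes\oZ_\ell$ if and only if its restriction to every $Z_w$ is integral.
\end{thm}

This gives the exact range of validity of \eqref{eq:DHKM} for unramified groups.

\begin{thm}\label{thm:banal}
Let $\HG$ be the dual group of a reductive group $G$ over $\OO_F$, and let $\ell\neq p$ be a prime. The following are equivalent:
\begin{enumerate}
\item $\ell$ is banal for $G$, that is, it does not divide $|G(k_F)|$;
\item the isomorphism \eqref{eq:DHKM} over $\oQ_\ell$, with base points of finite image, extends to an isomorphism over $\oZ_\ell$;
\item $\RR^e\otimes\FF_\ell$ is reduced.
\end{enumerate}
\end{thm}

For exceptional groups, the fiber of the space of parameters itself can be non-reduced at a banal prime \cite[Rem.~5.24]{DHKM}. The theorem shows that this phenomenon disappears on the GIT quotient.

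\subsection{The categorical quotient over a field}
Fargues and Scholze \cite{FS} prove that the formation of $\RR^e\otimes\ZZ_\ell$ commutes with base change when $\ell$ does not divide the order of the torsion subgroup of $\pi_1(\HG)$. A central extension removes this hypothesis (Proposition \ref{prop:basechange}). So our basis also describes the categorical quotients in positive characteristic, together with their nilpotent elements.

\begin{cor}\label{cor:field}
Suppose that $W_F$ preserves a pinning of $\HG$. For every algebraically closed field $L$ over $\oZ[\frac1p]$, the functions of Theorem \ref{thm:intro-main} form an $L$-basis of the ring of functions on $\uZ^1(W_F^0/P_F^e,\HG)_L\sslash\HG_L$.
\end{cor}

\subsection{Relation to recent work}
For $\GL_n$, Helm and Moss \cite{Helm,HM} identify the ring of invariant functions with the integral Bernstein center, and \cite{Helm} studies it through restriction to Levi subgroups and its subring of inertial functions. For general groups, under the above hypothesis on $\ell$, \cite{FS} identifies it with the algebra of excursion operators, a colimit of invariant rings attached to free groups. Its idempotents were determined by Cotner \cite{Cot1}. As far as we know, no basis at non-banal primes has appeared in the literature.

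Several ingredients of the proof have antecedents. For an unramified group with simply connected derived group and smooth center, Shotton \cite{Sho} proves that the functions on the Frobenius fixed points of $\HT\sslash\Omega$ form a saturated subring of the invariants, extending a result of \cite{Helm}. Proposition \ref{prop:inertial} adapts his argument to the twisted case, with flatness in place of smoothness. See \cite{Cot2} for related results on the regular locus, and \cite{Li,LS} for the relation of this subring to finite reductive groups. Lemma \ref{lem:chevalley} is a twisted form of results of Steinberg \cite{St1}. Versions of it are in \cite{Spr,XZ,Cot1}, and we include a proof in the generality that we need. The reduction by central extensions is used for other purposes in \cite{DHKM,Cot1}.

Our formula extends that of Macdonald \cite{Mac}, and the complex behind it is of the kind studied in coherent Springer theory \cite{BCHN}. The filtration by dominant weights is similar in spirit to the filtration by Newton points used by Li, Nadler and Yun \cite{LNY} for the commuting stack, which is the case $q=1$ over $\CC$. Theorem \ref{thm:intro-tori} is an analogue of a theorem of Bonnaf\'e and Kessar \cite{BK} on Curtis homomorphisms. Base change for such quotients is also the subject of \cite{Chen}, and we claim no priority for Proposition \ref{prop:basechange}, which is a formal consequence of \cite{FS}. It is used only for Corollary \ref{cor:field}.

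\section{Functions on the space of tame parameters}\label{sec:tame}

\subsection{Tame data}
Let $K\subset\CC$ be a number field and put $\OO=\OO_K[\frac1p]$. A \emph{tame datum} is a split reductive group scheme $H$ over $\OO$, with a split Borel pair $(B,T)$, together with an action of $\Gamma$ that preserves $(B,T)$ and factors through a finite quotient $W$. In $W$, the element $s$ is conjugate to $s^q$, so these two elements generate the same subgroup. Using cosets in $H\rtimes W$, we put
$$Z_H=\uZ^1(\Gamma,H)=\{(\Phi,\sigma)\in H\Fr\times Hs:\ \Phi\sigma\Phi^{-1}=\sigma^q\},\qquad R_H=\OO[Z_H]^H.$$
The scheme $Z_H$ is flat over $\OO$ and reduced \cite[Cor.~2.5, Prop.~2.8]{DHKM}. Identities between functions on it may therefore be checked on complex points.

We write $X=X^*(T)$, $\Delta$ for the set of simple roots, $\Omega$ for the Weyl group, $U$ for the unipotent radical of $B$, and $\gh,\gt$ for the complex Lie algebras of $H,T$. Superscripts denote invariants and subscripts denote coinvariants. For $w\in\Omega$ we fix a lift $\dot w\in N_H(T)(\OO)$. A \emph{Levi subgroup} $M$ will always be standard and $\Gamma$-stable, so that it is again a tame datum. We denote its Weyl group by $\Omega_M$, and the sum of the positive root spaces outside $M$ by $\gn_M\subset\gh$. Taking representatives of minimal length, we see that every $s$-stable coset in $\Omega/\Omega_M$ meets $\Omega^s$, and that every element of $X^s_\QQ$ is $\Omega^s$-conjugate to a dominant one.

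Let $S$ be the maximal subtorus of $T^s$. Its centralizer in $H$ is $T$, since the sum $2\rho^\vee$ of the positive coroots is a cocharacter of $S$. By averaging over $s$, we regard $X^*(S)=X_s/\mathrm{torsion}$ as a lattice in $X^s_\QQ$. We fix a positive definite form $(\ ,\ )$ on $X_\QQ$ that is invariant under $\Omega\rtimes W$. For a dominant $\lambda\in X_\QQ^\Gamma$, let $M_\lambda$ be the Levi subgroup whose roots are those orthogonal to $\lambda$. We choose a cocharacter $\eta_\lambda$ of $T$ such that $\langle\,\cdot\,,\eta_\lambda\rangle$ is a positive multiple of $(\,\cdot\,,\lambda)$. It is fixed by $\Gamma$, is central in $M_\lambda$, and has positive weights on $\gn_{M_\lambda}$.

\subsection{Tori and central extensions}
For a torus $T$, the scheme $Z_T$ is the kernel of the homomorphism
$$d:T\times T\to T,\qquad d(a,b)=a\cdot\Fr(b)\cdot s^q(a)^{-1}\cdot\big(b\,s(b)\cdots s^{q-1}(b)\big)^{-1},$$
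where $(a,b)$ stands for $(a\Fr,bs)$. It is thus a diagonalizable group. We let $\Xi(T)$ be the group of its characters that are trivial on coboundaries, so that $R_T=\OO[\Xi(T)]$.

\begin{lemma}\label{lem:tori}
\begin{enumerate}
\item The map $d$ is faithfully flat. So is the map $(a,b)\mapsto b$ from $Z_T$ to the subgroup of $T_s$ defined by $\Fr(b)=b^q$.
\item There is an exact sequence
\begin{equation}\label{eq:Xi}
0\to X^s/(q\Fr-1)X^s\to\Xi(T)\to(X_s)^{\Fr}\to0,
\end{equation}
whose maps are dual to $(a,b)\mapsto b\in T_s$ and to $T^s\ni t\mapsto(t,1)$.
\item Let $H'\to H$ be an equivariant central extension of tame data whose kernel is a split torus $D$. Then $Z_{H'}\to Z_H$ is an fppf torsor under $Z_D$. In particular, $R_{H'}$ is graded by the characters of $Z_D$, and $R_H$ is its part of degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $a\mapsto d(a,1)$ is the kernel of $T\to T_s$, and $b\mapsto d(1,b)$ induces the endomorphism $\Fr-q$ of $T_s$. This is an isogeny, because $\Fr$ has finite order. Part (1) follows. A cocycle with trivial image in $T_s$ is fppf locally cohomologous to one of the form $(t,1)$ with $t\in T^s$, and $t$ is unique modulo $(1-\Fr)T^s$. Passing to characters gives (2). For (3), lift a point of $Z_H$ locally to $(\Phi',\sigma')\in H'\Fr\times H's$. Then $\Phi'\sigma'\Phi'^{-1}\sigma'^{-q}$ lies in $D$, and changing the lift by $(a,b)\in D\times D$ multiplies it by $d(a,b)$. We conclude by (1).
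\end{proof}

The \emph{slope} of $\xi\in\Xi(T)$ is its image in $X^*(S)^\Fr\subset X^\Gamma_\QQ$.

\subsection{Adapted points and exponents}
Let $\varphi=(\Phi,\sigma)\in Z_H(\CC)$ be such that $\sigma\in Ts$ and $\Phi$ normalizes $T$. The relation between $\Phi$ and $\sigma$ shows that $\Phi\in T\dot w\Fr$ with $w\in\Omega^s$. The element $\sigma$ is semisimple, so it has finite order \cite[Lemma 2.2]{DHKM}, and $\Phi$ normalizes the group that it generates. Hence $\Phi$ normalizes $S$ and the reductive group $C_H(\sigma)^\circ$. The torus $S$ is maximal in $C_H(\sigma)^\circ$, and its roots are its weights on $(\gh/\gt)^\sigma$. Put $A_\varphi=(S^\Phi)^\circ$. Some positive power of $\Phi$ lies in $A_\varphi$.

\begin{defn}
Such a point $\varphi$ is \emph{adapted} if $A_\varphi$ fixes no non-zero vector of $(\gh/\gt)^\sigma$. It is \emph{generic} if no eigenvalue of $\Phi$ on $(\gh/\gt)^\sigma$ is a root of unity.
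\end{defn}

Thus $\varphi$ is adapted if and only if $A_\varphi$ has a cocharacter that is regular in $C_H(\sigma)^\circ$. Equivalently, $\Phi$ normalizes a Borel subgroup of $C_H(\sigma)^\circ$ containing $S$. Generic points are adapted. For $t\in S(\CC)$ and $w\in\Omega^s$ we put
$$t\varphi=(t\Phi,\sigma),\qquad \varphi^w=(\dot w^{-1}\Phi\dot w,\dot w^{-1}\sigma\dot w).$$
Both operations preserve adapted points, and the second one preserves generic points.

\begin{lemma}\label{lem:adapted}
\begin{enumerate}
\item Every closed orbit in $Z_H(\CC)$ contains an adapted point.
\item If $\varphi$ is adapted, then $a\varphi$ is generic for a Zariski dense set of $a\in A_\varphi$. Hence an element of $R_H\otimes_\OO\CC$ is determined by its values at generic points.
\item For a Levi subgroup $M$, a point of $Z_M(\CC)$ is adapted for $M$ if and only if it is adapted for $H$.
\end{enumerate}
\end{lemma}

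\begin{proof}
(1) If the orbit of $(\Phi,\sigma)$ is closed, the Zariski closure of $\langle\Phi,\sigma\rangle$ is reductive, by Richardson's theorem \cite[Thm.~4.13]{DHKM}. It is also solvable, so $\Phi$ and $\sigma$ are semisimple. A semisimple automorphism of a connected group stabilizes a Borel pair \cite[Thm.~7.5]{St2}. Applying this to $\sigma$, we may assume that $\sigma\in Ts$. Applying it to $\Phi$ acting on $C_H(\sigma)^\circ$, we may further assume that $\Phi$ stabilizes a Borel pair with torus $S$. Then $\Phi$ normalizes $T=C_H(S)$, and the point is adapted.

(2) Choose $m>0$ with $\Phi^m\in A_\varphi$. The point $a\varphi$ is generic as soon as $|\beta(a^m\Phi^m)|\ne1$ for every root $\beta$ of $C_H(\sigma)^\circ$, and no such root is trivial on $A_\varphi$.

(3) The torus $A_\varphi$ contains $(Z(M)^\Gamma)^\circ$, which fixes no non-zero vector of $\gh/\Lie M$.
\end{proof}

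For $f\in R_H\otimes_\OO\CC$ and $\varphi$ adapted, we write
$$f(t\varphi)=\sum_{\kappa\in X^*(S)}f_\kappa(\varphi)\,\kappa(t)\qquad(t\in S(\CC)).$$
We call $\kappa$ an \emph{exponent} of $f$ if $f_\kappa(\varphi)\ne0$ for some adapted $\varphi$, and we denote the set of exponents by $\Exp(f)$.

\begin{lemma}\label{lem:exp}
The set $\Exp(f)$ is finite and $\Omega^s$-stable, and it is empty only if $f=0$. If $f_\kappa(\varphi)\ne0$, then $\Phi$ fixes $\kappa$. If in addition $\kappa$ is dominant, then $\kappa$ is $\Gamma$-invariant and $\varphi\in Z_{M_\kappa}(\CC)$.
\end{lemma}

\begin{proof}
Extend $f$ to a regular function on $H\Fr\times Hs$. This function has finitely many weights under left translation by $S$ on the first factor, so $\Exp(f)$ is finite. Stability follows from the invariance of $f$, and the third assertion follows from Lemma \ref{lem:adapted}(1). Conjugation by $t\in S$ takes $\varphi$ to $(t\,\Phi t^{-1}\Phi^{-1})\varphi$, so $\Phi$ fixes $\kappa$ whenever $f_\kappa(\varphi)\neq0$. Write $\Phi\in T\dot w\Fr$. If $\kappa$ is dominant, then so is $\Fr\,\kappa=w^{-1}\kappa$. Hence $\Fr\,\kappa=\kappa$ and $w\in\Omega_{M_\kappa}$.
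\end{proof}

\subsection{The functions $\Theta_{\xi,\mu}$}
Let $M$ be a Levi subgroup, let $\iota:M_\scn\to M$ be the simply connected cover of its derived group, and put $T_M=\iota^{-1}(T)$. The group $M^\sharp=M_\scn\rtimes T$ is a central extension of $M$ by $T_M$, embedded by $t\mapsto(t,\iota(t)^{-1})$. For a dominant weight $\mu\in X^*(T_M)^s$, let $V_\mu$ be the dual Weyl module of $M_\scn$ over $\OO$ with highest weight $\mu$. The group $T\rtimes\langle s\rangle$ acts on $M_\scn$, preserving the Borel pair and $\mu$. It therefore acts on $V_\mu\subset\OO[M_\scn]$, trivially on the highest weight line. In this way $V_\mu$ is a representation of $M^\sharp\rtimes\langle s\rangle$, on which the central subgroup $T_M$ acts through $\mu$.

\begin{defn}
An \emph{admissible pair} $(\xi,\mu)$ consists of an element $\xi\in\Xi(T)$ with dominant slope $\lambda$ and a weight $\mu\in X^*(T_M)^s$, where $M=M_\lambda$, such that:
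\begin{itemize}
\item $0\le\langle\mu,\alpha^\vee\rangle<q$ for all simple roots $\alpha$ of $M$;
\item $\xi(\iota(a),\iota(b))=\mu(b)$ for all points $(a,b)$ of $Z_{T_M}$.
\end{itemize}
\end{defn}

Given such a pair, consider the invariant function $\varphi=(\Phi,\sigma)\mapsto\xi(\bar\varphi)\tr(\sigma\mid V_\mu)$ on $Z_{M^\sharp}$, where $\bar\varphi\in Z_T$ is the image of $\varphi$ under the projection $M^\sharp\to T$. The second condition says that this function has degree zero for $Z_{T_M}$. By Lemma \ref{lem:tori}(3), it is an element $b_{\xi,\mu}$ of $R_M$. For a generic point $\varphi$ of $Z_H$ that lies in $Z_M$, we also put
$$c_M(\varphi)=\frac{\det(1-q\Phi^{-1}\mid\gn_M^\sigma)}{\det(1-\Phi^{-1}\mid\gn_M^\sigma)} .$$

\begin{thm}\label{thm:tame}
Let $H$ be a tame datum. For every admissible pair $(\xi,\mu)$, with associated Levi subgroup $M$, there is a unique $\Theta_{\xi,\mu}\in R_H$ such that
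\begin{equation}\label{eq:Theta}
\Theta_{\xi,\mu}(\varphi)=\sum_{w\in\Omega^s/\Omega_M^s,\ \varphi^w\in Z_M}b_{\xi,\mu}(\varphi^w)\,c_M(\varphi^w)
\end{equation}
for all generic $\varphi$. These functions form an $\OO$-basis of $R_H$.
\end{thm}

The proof will be completed in \S\ref{ss:proof}. We say that $H$ is \emph{of permutation type} if $X_*(T)$ has a $\Gamma$-stable basis that contains the simple coroots. This property passes to Levi subgroups.

\begin{lemma}\label{lem:reduction}
Every tame datum $H$ has an equivariant central extension $H'$ by a split torus $D$ such that $H'$ is of permutation type. If Theorem \ref{thm:tame} holds for $H'$, then it holds for $H$.
\end{lemma}

\begin{proof}
Let $T_1$ be the torus with cocharacter group $\ZZ[W]\otimes X_*(T)$, where $W$ acts on the first factor. The map $\gamma\otimes x\mapsto\gamma x$ defines an equivariant morphism $T_1\to T$ that is surjective on cocharacters. The group $H'=H_\scn\rtimes T_1$, with maximal torus $T'=T_H\times T_1$, is of permutation type. The kernel $D$ of $H'\to H$ is that of $T'\to T$, and it is a central split torus.

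A point of $Z_{H'}(\CC)$ is generic if and only if its image is, and the factors $c_M$ depend only on this image. The subgroup $D$ of $T'$ acts trivially on the modules $V_\mu$. So $b_{\xi',\mu}$ is homogeneous of degree $\xi'|_{Z_D}$, and by \eqref{eq:Theta} the same holds for $\Theta_{\xi',\mu}$. Hence the $\Theta_{\xi',\mu}$ with $\xi'|_{Z_D}=1$ form a basis of $R_H$. By Lemma \ref{lem:tori}(3) applied to $T'\to T$, these $\xi'$ are the pullbacks of the elements $\xi$ of $\Xi(T)$. The pair $(\xi',\mu)$ is admissible if and only if $(\xi,\mu)$ is, and then $b_{\xi',\mu}$ is the pullback of $b_{\xi,\mu}$.
\end{proof}

\section{Inertial functions}\label{sec:inertial}

In this section and the next one, $H$ is of permutation type. Let $(\epsilon_i)_{i\in I}$ be the given basis of $X_*(T)$, with $\Delta\subset I$ and $\epsilon_\alpha=\alpha^\vee$, and let $(\omega_i)_{i\in I}$ be the dual basis. For an $s$-orbit $o\subset I$ we put $\omega_o=\sum_{i\in o}\omega_i$. These weights form a basis of $X^s$. We have $S=T^s$ and $X^*(S)=X_s$. For every Levi subgroup $M$, the group $M_\der$ is simply connected, and there are equivariant decompositions
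$$T=T_M\times T^M,\qquad M=M_\der\rtimes T^M,$$
where $T^M$ is generated by the $\epsilon_i$ that are not coroots of $M$.

\subsection{The twisted Chevalley map}
For a dominant $\mu\in X^s$, let $\chi_\mu\in\OO[Hs]^H$ be the trace on the dual Weyl module of $H$ with highest weight $\mu$, where $s$ acts trivially on the highest weight line. We put $\chi_o=\chi_{\omega_o}$, and we call $\langle\mu,2\rho^\vee\rangle$ the \emph{degree} of $\mu$ and of $\chi_\mu$. Let
$$\chi:Hs\to\CA=Hs\sslash H\qquad\text{and}\qquad Ts\to\CT=Ts\sslash T=\Spec\OO[X^s],\quad\tau\mapsto[\tau],$$
be the quotient maps. The inverse image $N$ of $\Omega^s$ in $N_H(T)$ acts on $Ts$ by conjugation, so that $\Omega^s$ acts on $\CT$.

\begin{lemma}\label{lem:chevalley}
Let $k$ be an algebraically closed field over $\OO$.
\begin{enumerate}
\item The $\chi_\mu$ form a basis of $\OO[\CA]=\OO[\CT]^{\Omega^s}$. The $\chi_o$ identify $\CA$ with a product of affine lines, for $o\subset\Delta$, and of copies of $\GG_m$, for the other orbits. Two elements of $T(k)s$ with the same image in $\CA$ are conjugate under $N(k)$.
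\item The morphism $\chi$ has a section.
\item Each fiber of $\chi:H(k)s\to\CA(k)$ is the union of the conjugates of $U(k)\tau$, for some $\tau\in T(k)s$. In particular it is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau=(2\rho^\vee)(z)s$ with $z\in k^\times$ general, $1-\Ad\tau$ is invertible on $\Lie H_k/\Lie T_k$. So the conjugation maps $H\times Ts\to Hs$ and $U\times Ts\to Bs$ are dominant over $k$.

(1) By dominance, the restriction $\OO[\CA]\to\OO[\CT]^{\Omega^s}$ is injective. It takes $\chi_\mu$ to the sum of $\mu$ and of terms of lower degree. The group $\Omega^s$ permutes the basis $X^s$ of $\OO[\CT]$ up to units, so the weights of maximal degree in an invariant element are dominant. By induction on the degree, the $\chi_\mu$ form a basis of $\OO[\CT]^{\Omega^s}$, and so do the monomials in the $\chi_o$. The same argument applies over $k$, and gives the last assertion.

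(2) Choose a representative $i_o$ of each orbit $o$, written $\alpha_o$ if $o\subset\Delta$. With the usual notation for root subgroups and for lifts of simple reflections, put
$$n(c)=\prod_{o\subset\Delta}x_{\alpha_o}(c_o)\,n_{\alpha_o}\cdot\prod_{o\not\subset\Delta}\epsilon_{i_o}(c_o)\cdot s,$$
where $c_o$ is invertible for $o\not\subset\Delta$. We compute the contribution of a weight $\kappa$ to $\chi_\mu(n(c))$. The element $x_\alpha(c)n_\alpha$ takes a vector of weight $\kappa'$ to a sum $\sum_{j\ge0}c^jv_j$, where $v_j$ has weight $\kappa'+(j-\langle\kappa',\alpha^\vee\rangle)\alpha$. A non-zero contribution thus requires a relation $s\kappa+\sum m_o\alpha_o=\kappa$. The $\alpha_o$ are linearly independent in $X_s$, so all the $m_o$ vanish and $s\kappa=\kappa$. Write $\kappa=\sum\kappa_o\omega_o$. In the factor indexed by $o\subset\Delta$ we must have $j=\kappa_o$. Hence $\kappa$ is dominant, and its contribution is a constant multiple of $\prod c_o^{\kappa_o}$. For $\kappa=\mu=\omega_o$ the constant is $\pm1$. So $\chi_o(n(c))$ is the sum of $\pm c_o$ and of terms of lower degree, and $\chi\circ n$ is an isomorphism.

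(3) Let $J\subset Hs\times\CT$ be the set of pairs $(gu\tau g^{-1},[\tau])$ with $g\in H$, $u\in U$ and $\tau\in Ts$, over $k$. It is the image of $H\times^BBs$, which is proper over $Hs$. So $J$ is closed, and it surjects onto $Hs$ by dominance. The pairs with $u=1$ are dense in $J$, and they form a set that is stable under the action of $\Omega^s$ on $\CT$. Hence $J$ is stable too. Since $\chi(u\tau)=\chi(\tau)$, it follows from (1) that $J$ consists of all pairs $(\sigma,[\tau])$ with $\chi(\sigma)=\chi(\tau)$.
\end{proof}

\subsection{The ring of inertial functions}
The endomorphism $\theta(\sigma)=\Fr^{-1}\sigma^q\Fr$ of $Hs$ induces endomorphisms of $\CA$ and of $\CT$, again denoted by $\theta$. Let $\CA^\theta$ be the scheme of fixed points, and put $\CB_H=\OO[\CA^\theta]$. Writing $\Phi=\Fr\, g$, we have
\begin{equation}\label{eq:ZH}
Z_H=\{(g,\sigma)\in H\times Hs:\ g\sigma g^{-1}=\theta(\sigma)\}.
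\end{equation}
So $(\Phi,\sigma)\mapsto\chi(\sigma)$ is an invariant morphism $Z_H\to\CA^\theta$, which gives a map $\CB_H\to R_H$.

\begin{lemma}\label{lem:Bbasis}
Put $X_0=X^*(T^H)=X^*(H)$. The $\OO$-module $\CB_H$ is free of finite rank. A basis is given by the $\chi_\delta\chi_\mu$, where $\delta\in X_0^s/(q\Fr-1)X_0^s$ and $\mu=\sum_{o\subset\Delta}\mu_o\omega_o$ with $0\le\mu_o<q$.
\end{lemma}

\begin{proof}
On $\OO[\CT]$, the map $\theta^*$ takes $\kappa\in X^s$ to $q\Fr\,\kappa$. The ideal of $\CA^\theta$ is generated by the $\theta^*\chi_o-\chi_o$. Those with $o\not\subset\Delta$ cut out the polynomial ring $C[\chi_o:o\subset\Delta]$ over the group ring $C=\OO[X_0^s/(q\Fr-1)X_0^s]$. The others have leading forms $\chi_{\Fr(o)}^q$ for the filtration by the degree, and these form a regular sequence. So the associated graded ring of $\CB_H$ is $C[\chi_o]/(\chi_o^q)$. Finally, $\chi_\mu$ has leading form $\prod\chi_o^{\mu_o}$.
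\end{proof}

\begin{prop}\label{prop:inertial}
The map $\CB_H\to R_H$ is injective, and its image is the set of $f\in R_H$ such that $\Exp(f)\subset\{0\}$.
\end{prop}

\begin{proof}
\emph{Saturation.} Let $k$ be an algebraic closure of the residue field of a maximal ideal of $\OO$. We work over $k$, and we show that $Z_H\to\CA^\theta$ is flat at some point above any given $a\in\CA^\theta(k)$.

Choose $\tau\in T(k)s$ as in Lemma \ref{lem:chevalley}(3) for the fiber $\chi^{-1}(a)$. It has finite order $m$ in $H(k)\rtimes W$. Since $\theta(\tau)$ is conjugate to $\tau$ by Lemma \ref{lem:chevalley}(1), the integer $m$ is prime to $p$. The $m$-th power of any element of $\chi^{-1}(a)$ is unipotent. There are finitely many classes of semisimple elements of order dividing $m$, and a possibly disconnected reductive group has finitely many unipotent classes \cite[I.4.1]{Spa}. So $\chi^{-1}(a)$ is a finite union of $H$-orbits, as in the proof of \cite[Cor.~2.3]{DHKM}. Being irreducible, it has a dense orbit $O$.

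By Lemma \ref{lem:chevalley}(2), the smooth locus of $\chi$ meets $\chi^{-1}(a)$. It therefore contains $O$, and $\dim O=\dim H-\dim\CA$. An element $\sigma_0$ of $O$ has order prime to $p$, so $\sigma_0$ and $\sigma_0^q$ have the same centralizer. The orbit of $\theta(\sigma_0)\in\chi^{-1}(a)$ thus has the same dimension as $O$, and so it is $O$. Write $\theta(\sigma_0)=g_0\sigma_0g_0^{-1}$.

Consider the morphism
$$H\times Hs\to Hs\times_\CA Hs,\qquad(g,\sigma)\mapsto(\sigma,g\sigma g^{-1}).$$
Its source is smooth of dimension $2\dim H$. Its target is smooth of dimension $2\dim H-\dim\CA$ at $(\sigma_0,\theta(\sigma_0))$, and the fiber over this point has dimension $\dim\CA$. Hence it is flat at $(g_0,\sigma_0)$. By \eqref{eq:ZH}, its base change along $\sigma\mapsto(\sigma,\theta(\sigma))$ is the projection $Z_H\to\chi^{-1}(\CA^\theta)$. As $\chi$ is smooth at $\sigma_0$, the morphism $Z_H\to\CA^\theta$ is flat at $(g_0,\sigma_0)$.

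The ring $\CB_H\otimes k$ is artinian, and a flat local homomorphism is injective. So $\CB_H\otimes k\to k[Z_H]$ is injective for all such $k$. Since $\CB_H$ is free of finite rank and $Z_H$ is flat, the map $\CB_H\to\OO[Z_H]$ is injective with torsion-free cokernel.

\medskip
\emph{The image.} Elements of $\CB_H$ depend only on $\sigma$, so they have no non-zero exponent. Conversely, suppose that $\Exp(f)\subset\{0\}$. For $\sigma\in T(\CC)s$, the group $C_{H_\der}(\sigma)$ is connected, because $H_\der$ is simply connected \cite[Thm.~8.1]{St2}. So $C_H(\sigma)=C_{H_\der}(\sigma)\cdot(T^H)^s$ is connected.

Let $(\Phi,\sigma)$ and $(\Phi',\sigma')$ be adapted points with $\chi(\sigma)=\chi(\sigma')$. Conjugating by $N(\CC)$, we may assume that $\sigma=\sigma'$. Conjugating by the normalizer of $S$ in $C_H(\sigma)$, we may assume that $\Phi$ and $\Phi'$ normalize the same Borel subgroup of $C_H(\sigma)$ containing $S$. Then $\Phi'\Phi^{-1}\in C_H(\sigma)$ normalizes this Borel pair, so it lies in $S$. Hence $f$ takes the same value at the two points. By Lemma \ref{lem:adapted}(1), $f$ is constant on the fibers of the map from $Z_H(\CC)$ to the finite set $\CA^\theta(\CC)$. So $f\in\CB_H\otimes_\OO\CC$, and $f\in\CB_H$ by saturation.
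\end{proof}

\section{Parabolic induction of functions}\label{sec:induction}

Let $\lambda\in X^*(S)^\Fr$ be dominant and put $M=M_\lambda$. Then $\lambda$ is trivial on $(T_M)^s$. By \eqref{eq:Xi}, it is the slope of some $e_\lambda\in\Xi(T^M)$, which we regard as a unit of $R_M$ through the projection $M\to T^M$. By Proposition \ref{prop:inertial} applied to $M$,
\begin{equation}\label{eq:pure}
\CB_\lambda:=e_\lambda\CB_M=\{b\in R_M:\ \Exp(b)\subset\{\lambda\}\}.
\end{equation}

\begin{lemma}\label{lem:purebasis}
The $b_{\xi,\mu}$, for admissible pairs of slope $\lambda$, form a basis of $\CB_\lambda$.
\end{lemma}

\begin{proof}
We have $\Xi(T)=\Xi(T_M)\oplus\Xi(T^M)$. For an admissible pair of slope $\lambda$, the first component of $\xi$ is determined by $\mu$ and has slope zero. By \eqref{eq:Xi}, the second one is $e_\lambda+\delta$, where $\delta$ is arbitrary in $X^*(T^M)^s/(q\Fr-1)X^*(T^M)^s$. Using the splitting $M=M_\der\rtimes T^M\subset M^\sharp$, we find $b_{\xi,\mu}=e_\lambda\chi_\delta\chi_\mu$, where the characters are those of $M$. Now apply Lemma \ref{lem:Bbasis}.
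\end{proof}

\subsection{Integrality}

\begin{prop}\label{prop:integral}
For every $b\in\CB_\lambda$ there is a unique $E_\lambda(b)\in R_H$ such that, for all generic $\varphi$,
\begin{equation}\label{eq:E}
E_\lambda(b)(\varphi)=\sum_{w\in\Omega^s/\Omega_M^s,\ \varphi^w\in Z_M}b(\varphi^w)\,c_M(\varphi^w).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:adapted}(2).

\medskip
\emph{Construction.} Extend $e_\lambda$ to a character of $T^M\times T^M$, and lift $e_\lambda^{-1}b$ to $\OO[Ms]^M$. This extends $b$ to an $M$-invariant function on $\Fr M\times Ms$ of the form $(\Fr\,m,\sigma)\mapsto\kappa(m)h(\sigma)$, where $\kappa$ is a character of $M$. Let $P$ be the parabolic subgroup with Levi factor $M$ that contains the negative root subgroups. We inflate $\kappa$ to $P$ and $h$ to $Ps$. Invariance then reads
\begin{equation}\label{eq:inv}
h(x^{-1}\sigma x)\,\kappa(\Fr^{-1}x\Fr)^{-1}=\kappa(x)^{-1}h(\sigma)\qquad(x\in P,\ \sigma\in Ps).
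\end{equation}
The group $H\rtimes W$ acts on $Y=H/P$. Put
$$V=H\Fr\times Hs,\qquad\tilde V=\{(\Phi,\sigma,gP)\in V\times Y:\ g^{-1}\sigma g\in Ps\}.$$
The scheme $\tilde V\simeq H\Fr\times(H\times^PPs)$ is smooth over $\OO$. The projection $\pi:\tilde V\to V$ is projective, and its fiber over $(\Phi,\sigma)$ is the scheme $Y^\sigma$ of fixed points. There are compatible endomorphisms
$$\vartheta(\Phi,\sigma)=(\Phi,\Phi^{-1}\sigma^q\Phi),\qquad\tilde\vartheta(\Phi,\sigma,y)=(\Phi,\Phi^{-1}\sigma^q\Phi,\Phi^{-1}y)$$
of $V$ and $\tilde V$, and the scheme of fixed points of $\vartheta$ is $Z_H$.

Let $\CL$ be the line bundle on $\tilde V$ whose local sections are the functions $\psi(\Phi,\sigma,g)$ with $\psi(\Phi,\sigma,gx)=\kappa(x)^{-1}\psi(\Phi,\sigma,g)$ for $x\in P$. By \eqref{eq:inv}, the formula
$$(u\psi)(\Phi,\sigma,g)=h(g^{-1}\sigma g)\,\psi(\Phi,\Phi^{-1}\sigma^q\Phi,\Phi^{-1}g\Fr)$$
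defines a morphism $u:\tilde\vartheta^*\CL\to\CL$. The complex $\mathcal K=R\pi_*\CL$ is perfect, because $V$ is regular, and $u$ induces a morphism $L\vartheta^*\mathcal K\to\mathcal K$. Its derived restriction to $Z_H$ is an endomorphism of a perfect complex. We define $E_\lambda(b)\in\OO[Z_H]$ to be its trace. All the data are $H$-equivariant, so $E_\lambda(b)\in R_H$.

\medskip
\emph{The fixed points.} Let $\varphi=(\Phi,\sigma)$ be generic. Traces commute with base change, so we may compute $E_\lambda(b)(\varphi)$ on the derived fiber of $\mathcal K$ at $\varphi$, by means of Lemma \ref{lem:lefschetz}. The fiber $Y^\sigma$ is smooth, and $\tilde\vartheta$ acts on it by $\Phi^{-1}$.

Suppose that $Q$ is a linearly reductive subgroup of $H(\CC)\rtimes W$ whose connected centralizer in $H$ is a torus $T_0$. The tangent spaces of the smooth projective variety $Y^Q$ are quotients of $\gh^Q=\Lie T_0$. So the $T_0$-orbits in $Y^Q$ are open, hence closed, hence points. Choose $m>0$ with $\Phi^m\in A_\varphi$. We apply this remark first to the closure of $\langle\sigma,\Phi^m\rangle$, for which $T_0=S$ by genericity, and then to $Q=S$, for which $T_0=T$. It shows that a point of $Y$ fixed by $\Phi$ and $\sigma$ is fixed by $T$. The fixed points of $\tilde\vartheta$ on $Y^\sigma$ are therefore the $\dot wP$, for $w$ as in \eqref{eq:E}.

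\medskip
\emph{The local terms.} By equivariance we may assume that $w=1$, so that $\Phi=\Fr\,x$ with $x\in M$. At this fixed point $u$ acts by $\kappa(x)h(\sigma)=b(\varphi)$. With $\gp=\Lie P$, the kernel of $d\pi$ is $(\gh/\gp)^\sigma=\gn_M^\sigma$. On it $d\tilde\vartheta$ acts by $\Phi^{-1}$, which does not have the eigenvalue $1$. Identify the tangent space of $V$ with $\gh\oplus\gh$ by right translation. The image of $d\pi$ is $\gh\oplus(\gp+(1-\sigma)\gh)$, so the cokernel is $(\gh/\gp)_\sigma\simeq\gn_M^\sigma$. Moreover
$$d\vartheta(0,v)=\big(0,\Phi^{-1}(1+\sigma+\dots+\sigma^{q-1})v\big),$$
so $d\vartheta$ acts on the cokernel by $q\Phi^{-1}$. The local term is $b(\varphi)c_M(\varphi)$, as required.
\end{proof}

\subsection{Leading terms}

\begin{prop}\label{prop:leading}
For $b\in\CB_\lambda$, the exponents of $f=E_\lambda(b)$ lie in the convex hull of $\Omega^s\lambda$, and $f_\lambda(\varphi)=b(\varphi)$ for every adapted $\varphi\in Z_M(\CC)$. In particular, an exponent of $f$ outside $\Omega^s\lambda$ has smaller norm than $\lambda$.
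\end{prop}

\begin{proof}
Let $\varphi$ be adapted. Replacing it by $a\varphi$ multiplies $f_\kappa(\varphi)$ by $\kappa(a)$ and, if $\varphi\in Z_M$, multiplies $b(\varphi)$ by $\lambda(a)$. So we may assume that $\varphi$ is generic. Let $\eta$ be a cocharacter of $A_\varphi$. For $|z|$ large, the point $\eta(z)\varphi$ is generic, and \eqref{eq:pure} and \eqref{eq:E} give
\begin{equation}\label{eq:growth}
\sum_\kappa f_\kappa(\varphi)z^{\langle\kappa,\eta\rangle}=\sum_wz^{\langle w\lambda,\eta\rangle}\,b(\varphi^w)\,c_M\big((\eta(z)\varphi)^w\big).
\end{equation}
Each $c_M((\eta(z)\varphi)^w)$ is a product of factors $(1-qcz^{-j})/(1-cz^{-j})$, where $j$ is a weight of $w^{-1}\eta$ on $\gn_M$, and $c\neq1$ if $j=0$. It is bounded as $z\to\infty$.

The weights $\kappa$ and $w\lambda$ that occur in \eqref{eq:growth} are fixed by $\Phi$, so they are determined by their restrictions to $A_\varphi$. If $\eta$ takes distinct values on the $\kappa$ that occur, then $\langle\kappa,\eta\rangle\le\max_w\langle w\lambda,\eta\rangle$ for each of them. The rays spanned by such $\eta$ are dense, and the first assertion follows.

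If $\varphi\in Z_M$, we may take $\eta=\eta_\lambda$. On the convex hull, $\eta_\lambda$ attains its maximum only at $\lambda$. For $w=1$, all the weights $j$ are positive, so $c_M(\eta(z)\varphi)$ tends to $1$. Dividing \eqref{eq:growth} by $z^{\langle\lambda,\eta\rangle}$ and letting $z\to\infty$, we get $f_\lambda(\varphi)=b(\varphi)$.
\end{proof}

\section{The GIT quotient over $\oZ[\frac1p]$}\label{sec:main}

\subsection{Tame parameters}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By Lemma \ref{lem:reduction}, we may assume that $H$ is of permutation type. Then $\Theta_{\xi,\mu}=E_\lambda(b_{\xi,\mu})$ exists by Proposition \ref{prop:integral}. By Lemma \ref{lem:purebasis}, it remains to show that
\begin{equation}\label{eq:decomp}
\sum_\lambda E_\lambda:\ \bigoplus_{\lambda\in X^*(S)^\Fr\ \mathrm{dominant}}\CB_\lambda\longrightarrow R_H
\end{equation}
is bijective.

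Suppose that $\sum E_\lambda(b_\lambda)=0$ is a non-trivial relation, and choose $\lambda$ of maximal norm with $b_\lambda\ne0$. By Proposition \ref{prop:leading}, $\lambda$ is not an exponent of any other term, and so $b_\lambda$ vanishes at all adapted points of $Z_{M_\lambda}$. By Lemma \ref{lem:adapted}, $b_\lambda=0$. This contradiction proves injectivity.

Now let $f\in R_H$ be non-zero. By Lemma \ref{lem:exp}, it has an exponent $\lambda$ of maximal norm that is dominant and $\Gamma$-invariant. Put $M=M_\lambda$. The group $\GG_m$ acts on the $\OO$-scheme $Z_M$ by $(\Phi,\sigma)\mapsto(\eta_\lambda(z)\Phi,\sigma)$. This action commutes with conjugation, so it defines a $\ZZ$-grading of $R_M$. Let $b\in R_M$ be the component of $f|_{Z_M}$ of weight $\langle\lambda,\eta_\lambda\rangle$. By maximality of the norm, $\lambda$ is the only exponent $\kappa$ of $f$ with $(\kappa,\lambda)=(\lambda,\lambda)$. Hence $b(\varphi)=f_\lambda(\varphi)$ at every adapted point $\varphi$ of $Z_M$, and $b\in\CB_\lambda$ by \eqref{eq:pure}.

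Put $f'=f-E_\lambda(b)$. The coefficient $f'_\lambda(\varphi)$ vanishes for $\varphi\in Z_M$ by Proposition \ref{prop:leading}, and for all other adapted $\varphi$ by Lemma \ref{lem:exp}. So $\Exp(f')$ does not meet $\Omega^s\lambda$, and every exponent of $f'$ that is not an exponent of $f$ has smaller norm than $\lambda$. The lattice $X^*(S)$ has finitely many elements of bounded norm, so after finitely many such steps we reach $0$. This proves surjectivity.
\end{proof}

If the action is trivial and $H_\der$ is simply connected, then $H$ is of permutation type, and we may take $K=\QQ$ and $e_\lambda=\lambda(\Phi)$. The expression for $b_{\xi,\mu}$ in the proof of Lemma \ref{lem:purebasis} then gives Theorem \ref{thm:intro-split}.

\begin{rem}
The decomposition \eqref{eq:decomp} is multiplicative up to lower terms. For $b\in\CB_\lambda$ and $b'\in\CB_{\lambda'}$, the product $bb'$ of the restrictions to $Z_{M_{\lambda+\lambda'}}$ lies in $\CB_{\lambda+\lambda'}$. By Proposition \ref{prop:leading}, all exponents of $E_\lambda(b)E_{\lambda'}(b')-E_{\lambda+\lambda'}(bb')$ are strictly smaller than $\lambda+\lambda'$ for the dominance order on $X_\QQ$.
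\end{rem}

\subsection{Parameters of arbitrary depth}
We return to the setting of the introduction, and recall the reduction to tame parameters \cite[Thm.~3.4, \S4.1, Prop.~4.9]{DHKM}. For $K$ large enough, there is a finite set of cocycles $\psi:W_F/P_F^e\to\HG(\OO)$ with finite image that has the following properties. (They are denoted by $\varphi_\alpha$ in \emph{loc.~cit.}) Put $\phi=\psi|_{P_F}$.
\begin{itemize}
\item The group $H_\psi=C_\HG(\phi)^\circ$, with the action $\Ad_\psi$ of $\Gamma$, is a tame datum.
\item The map $\eta\mapsto\eta\cdot\psi$ identifies $Z_{H_\psi}$ with an open and closed subscheme of the scheme of extensions of $\phi$ to $W_F^0$. Let $\pi_\psi\subset\pi_0(C_\HG(\phi))$ be the stabilizer of this subscheme. It is a constant finite group.
\item Restriction gives an isomorphism
\begin{equation}\label{eq:wild}
\RR^e\otimes\OO\ \xrightarrow{\ \sim\ }\ \prod_\psi(R_{H_\psi})^{\pi_\psi}.
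\end{equation}
\end{itemize}

Fix $\psi$ and put $H=H_\psi$. Represent each element of $\pi_\psi$ by some $n\in C_\HG(\phi)(\CC)$ that normalizes $(B,T)$. The twisted conjugate of $\psi$ by $n$ is $c_n\cdot\psi$ for a cocycle $c_n\in Z_H(\CC)$. The values of $c_n$ normalize $(B,T)$, so $c_n\in Z_T(\CC)$. It follows that $\Ad_n$ commutes with $\Gamma$ on $T$. Hence $\pi_\psi$ acts on the right on admissible pairs, by
$$(\xi,\mu)^n=(\xi\circ\Ad_n,\mu\circ\Ad_n).$$
The number $\xi(c_n)$ depends only on the class of $n$, since multiplying $n$ by an element of $T$ changes $c_n$ by a coboundary. We say that $(\xi,\mu)$ is \emph{relevant} if $\xi(c_n)=1$ for all $n$ in its stabilizer $\pi_{\xi,\mu}$.

\begin{thm}\label{thm:main}
The numbers $\xi(c_n)$ are units of $\OO$. Under \eqref{eq:wild}, the functions
$$\Theta_{\psi,\xi,\mu}=\sum_{n\in\pi_{\xi,\mu}\backslash\pi_\psi}\xi(c_n)\,\Theta_{(\xi,\mu)^n}$$
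form an $\OO$-basis of $\RR^e\otimes\OO$. Here $\psi$ runs over the above set, and $(\xi,\mu)$ runs over representatives of the $\pi_\psi$-orbits of relevant admissible pairs for $H_\psi$.
\end{thm}

\begin{proof}
The element $n$ acts on $Z_H(\CC)$ through the automorphism $a_n$ of $H(\CC)\rtimes\Gamma$ given by $h\mapsto nhn^{-1}$ and $\gamma\mapsto c_n(\gamma)\gamma$. This automorphism preserves $B$ and $T\rtimes\Gamma$. If $M$ is the Levi subgroup of $(\xi,\mu)$, then $M'=n^{-1}Mn$ is that of $(\xi,\mu)^n$, and $a_n$ lifts to an isomorphism
$$M'_\scn\rtimes(T\rtimes\Gamma)\to M_\scn\rtimes(T\rtimes\Gamma).$$
The pullback of $V_\mu\otimes\CC$ has highest weight $\mu\circ\Ad_n$, and $T\rtimes\langle s\rangle$ acts trivially on its highest weight line. So it is $V_{\mu\circ\Ad_n}\otimes\CC$. On $Z_T$ we have $\xi\circ a_n=\xi(c_n)\cdot(\xi\circ\Ad_n)$. Hence $b_{\xi,\mu}\circ a_n=\xi(c_n)\,b_{(\xi,\mu)^n}$. Moreover $a_n$ preserves generic points, and $c_M\circ a_n=c_{M'}$. Formula \eqref{eq:Theta} now gives
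$$\Theta_{\xi,\mu}\circ a_n=\xi(c_n)\,\Theta_{(\xi,\mu)^n}.$$
Since $\pi_\psi$ acts on $R_H$, of which these functions form a basis, the $\xi(c_n)$ are units of $\OO$. For a finite group that permutes a basis up to units, a basis of the invariants is given by the sums over those orbits whose stabilizers act trivially.
\end{proof}

\subsection{Restriction to tori}
Let $H$ be a tame datum. For $w\in\Omega^s$ we put
$$Z_w=Z_H\cap(T\dot w\Fr\times Ts),$$
and we let $T_w$ be the torus $T$ with the action of $\Fr$ replaced by that of $w\Fr$. Then $Z_w$ is a fiber of the map $d$ attached to $T_w$. By Lemma \ref{lem:tori}(1), it is an fppf torsor under $Z_{T_w}$.

\begin{thm}\label{thm:tori}
The restriction map $R_H\to\prod_{w\in\Omega^s}\OO[Z_w]$ is injective, and its cokernel becomes torsion-free over $\OO'=\OO[\frac1{|\Omega^s|}]$.
\end{thm}

\begin{proof}
Injectivity follows from Lemma \ref{lem:adapted}(1). Let $f\in R_H\otimes_\OO K$ restrict to an element of $\OO'[Z_w]$ for every $w$. We have to show that $f\in R_H\otimes_\OO\OO'$. By Lemmas \ref{lem:tori}(3) and \ref{lem:reduction}, we may assume that $H$ is of permutation type.

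Suppose first that $f\in\CB_H\otimes_\OO K$. Let $\theta_w=\theta\circ w^{-1}$, an endomorphism of $\CT$. The map $(\Phi,\sigma)\mapsto[\sigma]$ from $Z_w$ to the scheme of fixed points $\CT^{\theta_w}$ is faithfully flat, by Lemma \ref{lem:tori}(1) for $T_w$. So the pullback $f_w$ of $f$ to $\CT^{\theta_w}$ is defined over $\OO'$.

The quotient map $\CT\to\CA$ is finite, and it is flat because both schemes are regular. Hence $\mathcal E=\OO[\CT\times_\CA\CA^\theta]$ is a finite projective $\CB_H$-module, on which $\theta_w^*$ acts $\CB_H$-linearly. For $x\in\mathcal E$, let $t_w(x)\in\CB_H$ be the trace of $x\cdot\theta_w^*$. For $y\in\mathcal E$ we have
$$t_w\big(x\,\theta_w^*(y)\big)=\tr(x\circ\theta_w^*\circ y)=t_w(xy).$$
So $t_w$ factors through a $\CB_H$-linear map $\OO[\CT^{\theta_w}]\to\CB_H$. Over $K$, the operator $|\Omega^s|^{-1}\sum_w\theta_w^*$ is $\theta^*$ followed by the projection onto the $\Omega^s$-invariants $\CB_H\otimes_\OO K$, and it is the identity on these invariants. Its trace is $1$. Therefore
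$$|\Omega^s|\,f=\sum_wt_w(f_w)\in\CB_H\otimes_\OO\OO'.$$

In general, we follow the induction of \S\ref{ss:proof}. The element $b\in\CB_\lambda\otimes_\OO K$ constructed there is a weight component of $f|_{Z_M}$ for an action of $\GG_m$ that preserves each $Z_w$ with $w\in\Omega_M^s$. So $e_\lambda^{-1}b$ is defined over $\OO'$ on these $Z_w$. By the first case, applied to $M$, we have $b\in\CB_\lambda\otimes_\OO\OO'$. We may then replace $f$ by $f-E_\lambda(b)$.
\end{proof}

The Weyl group of $H_\psi$ is a subquotient of that of $\HG$, and $R_{H_\psi}/(R_{H_\psi})^{\pi_\psi}$ is torsion-free. Theorem \ref{thm:intro-tori} follows, by \eqref{eq:wild} and flat base change.

\section{Banal primes and base change}

\subsection{The banal case}
In \eqref{eq:DHKM}, the map from $(T_\phi)_\beta$ is obtained by multiplying the value at Frobenius of a fixed parameter by elements of $T_\phi$. This base point can be taken with finite image \cite[Thm.~6.7 and proof of Thm.~6.5]{DHKM}, and we do so.

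Let $G$ be as in Theorem \ref{thm:banal}. We use the following facts from \cite[Appendix B]{DHKM}. Up to a power of $q$, the order of $G(k_F)$ is $\chi_{\HG,\Fr}(q)$, where $\chi_{\HG,\Fr}$ is the least common multiple of the characteristic polynomials of the $w\Fr$ on $X^*(\HT)$, for $w$ in the Weyl group $\Omega_\HG$. If an element of $\HG\Fr$ normalizes a torus of $\HG$, then its characteristic polynomial on the characters of this torus divides $\chi_{\HG,\Fr}$.

\begin{proof}[Proof of Theorem \ref{thm:banal}]
We identify $\oQ_\ell$ with $\CC$.

$(2)\Rightarrow(3)$. The invariants of a finite group in a ring of Laurent polynomials over $\oZ_\ell$ form a saturated subring. Their reduction embeds in a ring of Laurent polynomials over $\overline\FF_\ell$.

$(3)\Rightarrow(1)$. Suppose that $\ell$ divides $\chi_{\HG,\Fr}(q)$. Then it divides $\det(q-w\Fr)$ for some $w$, so there is $t\in\HT(\oZ_\ell)$ of order $\ell$ with $w\Fr(t)=t^q$. The tame parameters $(\dot w\Fr,ts)$ and $(\dot w\Fr,s)$ are congruent, and they lie on different connected components of the generic fiber. An idempotent $\varepsilon$ of $\RR^e\otimes\oQ_\ell$ that separates them is not integral. Since $\RR^e\otimes\oZ_\ell$ is free, some multiple $c\varepsilon$ is integral with non-zero reduction, and $c$ lies in the maximal ideal of $\oZ_\ell$. This reduction has square zero.

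$(1)\Rightarrow(2)$. We first check that $\ell$ does not divide $|\Omega_\HG|$. Suppose that it divides the order of the Weyl group of a simple factor. Put $d=2$ if $\ell\le3$. For $\ell\geq5$, put $d=\ell-1$ in classical types, and $d=12$ in type $E$, where $\ell$ is $5$ or $7$. By the order formulas for finite groups of Lie type, $|G(k_F)|$ is divisible by $q^{fd}-1$ for some $f\geq 1$. This number is divisible by $\ell$, contrary to (1).

Let $H=H_\psi$ be one of the groups of \eqref{eq:wild}. As $G$ is unramified, $s$ acts on $T$ through $N_\HG(T)/C_\HG(T)$, which is a subquotient of $\Omega_\HG$. So $X_s$ has no $\ell$-torsion. For $w\in\Omega^s$, the order of $X^s/(qw\Fr-1)X^s$ is $\det(q-w\Fr\mid X^*(S))$, which divides $\chi_{\HG,\Fr}(q)$. By \eqref{eq:Xi}, the group $\Xi(T_w)$ has no $\ell$-torsion. The torsor $Z_w$ has a $\oZ_\ell$-point, which identifies its ring of $T$-invariant functions with $\oZ_\ell[\Xi(T_w)]$. This ring is smooth, so an element of $\oQ_\ell[\Xi(T_w)]$ lies in it as soon as its values at $\oZ_\ell$-points are integral. By Theorem \ref{thm:intro-tori}, an element $f$ of $\RR^e\otimes\oQ_\ell$ is integral if and only if it takes integral values on all the sets $Z_w(\oZ_\ell)$.

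Call a $\oQ_\ell$-point of the GIT quotient \emph{bounded} if the eigenvalues of Frobenius, in a faithful representation of the finite form of $\LG$, are units. The points of $Z_w(\oZ_\ell)$ are bounded. Conversely, by Lemma \ref{lem:adapted}(1) every point comes from some $Z_w(\oQ_\ell)$. By \eqref{eq:Xi}, it then comes from a point $a\varphi$ with $\varphi\in Z_w(\oZ_\ell)$ and $a\in A_\varphi(\oQ_\ell)$. Since $a$ commutes with $\varphi$, this point is bounded only if $a$ is integral. So $f$ is integral if and only if it takes integral values at all bounded points.

For the same reason, the points of $(T_\phi)_\beta(\oQ_\ell)$ with bounded image are exactly those of $(T_\phi)_\beta(\oZ_\ell)$. It follows that $(\Omega_\phi)^\beta$ acts on the torus $(T_\phi)_\beta$ over $\oZ_\ell$, and that $f$ is integral if and only if its pullbacks to these tori have integral coefficients.
\end{proof}

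\subsection{Base change}
Suppose that $W_F$ preserves a pinning of $\HG$, and write $\OO^e_\HG$ for the coordinate ring of $\uZ^1(W_F^0/P_F^e,\HG)$. Fargues and Scholze prove that $H^i(\HG,\OO^e_\HG)\otimes\ZZ_\ell=0$ for $i>0$, provided that $\pi_1(\HG)$ has no $\ell$-torsion \cite[Thm.~I.8.2]{FS}. Corollary \ref{cor:field} follows from Theorem \ref{thm:main} and the next result.

\begin{prop}\label{prop:basechange}
We have $H^i(\HG,\OO^e_\HG)=0$ for $i>0$. The formation of $\RR^e$ commutes with arbitrary base change.
\end{prop}

\begin{proof}
The second assertion follows from the first one by the universal coefficient theorem. The group $\HG'=\HG_\scn\rtimes\HT$ has a stable pinning and a torsion-free fundamental group. It is a central extension of $\HG$ by a torus $D$ whose cocharacter group has a $W_F$-stable basis, namely the simple coroots.

By \eqref{eq:DHKM}, there are finitely many complex parameters $\psi_j$ with finite image such that every closed orbit contains an unramified twist of some $\psi_j$ by an element of $C_\HG(\psi_j)^\circ$. By Shapiro's lemma and Tate's theorem that $H^2(\mathrm{Gal}_E,\CC^\times)=0$ for every local field $E$ \cite[\S6]{Ser}, each $\psi_j$ lifts to a parameter $\psi'_j$ for $\HG'$ with finite image. Choose $e'\ge e$ such that all the $\psi_j'$ are trivial on $P_F^{e'}$. The maps $C_{\HG'}(\psi'_j)^\circ\to C_\HG(\psi_j)^\circ$ are surjective, as one sees on Lie algebras. So every closed orbit of complex points lifts to $\uZ^1(W_F^0/P_F^{e'},\HG')$.

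Choose a presentation of $W_F^0/P_F^{e'}$ with $a$ generators and $b$ relations. If we lift the values of a cocycle on the generators to $\HG'$, the relations give an element of $D^b$. A change of lifts modifies it through a fixed homomorphism $\partial:D^a\to D^b$. We obtain an invariant morphism $\uZ^1(W_F^0/P_F^e,\HG)\to\coker\partial$. It is trivial on closed orbits of complex points. Its source is flat and reduced \cite[Thm.~4.1]{DHKM}, so it is trivial.

It follows that the inverse image of $\uZ^1(W_F^0/P_F^e,\HG)$ in $\uZ^1(W_F^0/P_F^{e'},\HG')$, which is open and closed, is a torsor over it under the diagonalizable group $\ker\partial$. So $\OO^e_\HG$ is a direct summand of the $\HG'$-module $\OO^{e'}_{\HG'}$. Since $D$ is a torus, $H^i(\HG,\OO^e_\HG)=H^i(\HG',\OO^e_\HG)$. We conclude by the theorem of Fargues and Scholze for $\HG'$, applied to every $\ell\ne p$.
\end{proof}

\appendix
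\section{A fixed point formula}

We record the standard combination of the excess intersection formula with the fixed point formula of Atiyah and Bott.

\begin{lemma}\label{lem:lefschetz}
Let $\pi:\tilde V\to V$ be a projective morphism of smooth complex varieties. Let $\tilde\vartheta$ and $\vartheta$ be endomorphisms of $\tilde V$ and $V$ with $\pi\tilde\vartheta=\vartheta\pi$, and let $\CL$ be a line bundle on $\tilde V$ with a morphism $u:\tilde\vartheta^*\CL\to\CL$. Let $x$ be a fixed point of $\vartheta$. Suppose that the scheme $Y_x=\pi^{-1}(x)$ is smooth, and that $1-d\tilde\vartheta$ is invertible on $\ker d\pi_y$ at each fixed point $y\in Y_x$. Then the trace of the induced endomorphism of the derived fiber of $R\pi_*\CL$ at $x$ is
$$\sum_{y\in Y_x,\ \tilde\vartheta(y)=y}u(y)\,\frac{\det(1-d\vartheta\mid\coker d\pi_y)}{\det(1-d\tilde\vartheta\mid\ker d\pi_y)} .$$
\end{lemma}

\begin{proof}
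Let $\gm$ be the ideal of $x$ and $\mathcal I$ that of $Y_x$. The kernel $\mathcal F$ of the surjection $\gm/\gm^2\otimes\OO_{Y_x}\to\mathcal I/\mathcal I^2$ is a vector bundle on $Y_x$, whose fiber at $y$ is dual to $\coker d\pi_y$. Put $\mathcal F_j=\mathcal{T}or_j^{\OO_V}(\OO_{\tilde V},\CC_x)$. There are natural maps $\mathcal F_1\to\mathcal F$ and $\Lambda^j\mathcal F_1\to\mathcal F_j$, and we claim that they are isomorphisms.

Near a point of $Y_x$, choose local coordinates $z_1,\dots,z_n$ at $x$ such that the pullbacks of $z_1,\dots,z_c$ form a regular sequence generating $\mathcal I$. After a change of basis, the pullback of the Koszul complex of $(z_1,\dots,z_n)$ becomes the Koszul complex of $(z_1,\dots,z_c,0,\dots,0)$. The claim follows.

By the projection formula, the derived fiber is $R\Gamma(\tilde V,\CL\otimes L\pi^*\CC_x)$. It is the abutment of a spectral sequence with terms $H^i(Y_x,\CL\otimes\Lambda^j\mathcal F)$ in total degree $i-j$. By naturality, the endomorphism acts on these terms through $\tilde\vartheta$, $u$ and the transpose of $d\vartheta$. By \cite[Thm.~4.12]{AB}, the alternating sum over $i$ of its traces is
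$$\sum_y\frac{u(y)\,\tr(d\vartheta\mid\Lambda^j\coker d\pi_y)}{\det(1-d\tilde\vartheta\mid\ker d\pi_y)} .$$
The alternating sum over $j$ gives the result.
\end{proof}

\end{document}
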